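\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mrank}{maxrank}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Exp}{\mathbf{E}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\gr}{\ensuremath{\mathsf{GuessMatch}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{The Power and Limits of Truthful Mechanisms for Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarty and Swamy introduced \emph{rank approximation} to measure welfare when agents report only rankings. They showed that a \emph{lex-truthful} mechanism for matching markets can come arbitrarily close to factor $2$. They left open what is possible under ordinary truthfulness, and whether their logarithmic guarantees for unrelated machines and for general ordinal settings can be made lex-truthful.

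For matching markets with $n$ agents, we give a deterministic truthful mechanism with factor $O(n^{9/10}\log^2 n)$, which breaks the barrier of $n-1$ that holds for no-bossy mechanisms. We show that the best factor of a strongly truthful randomized mechanism is $\sqrt{n/2}\pm O(1)$, and that randomization cannot beat the constant $2$ even if incentives are ignored. We also settle both questions about lex-truthfulness. For unrelated machines, the optimal factor $O(\log n)$ is achievable while exceeding the makespan bound by an arbitrarily small constant fraction. In general ordinal settings, the optimal factor is $n$, so no lex-truthful mechanism improves on a dictatorship in the worst case.
\end{abstract}

\section{Introduction}\label{intro}

When agents only rank the outcomes, a designer has no utilities to add up. One can still count, for each $r$, the agents who obtain one of their top $r$ choices. Chakrabarty and Swamy~\cite{CS14} call a mechanism an \emph{$\alpha$-rank approximation} if all these counts are simultaneously within a factor $\alpha$ of their largest possible values. Such a mechanism approximates every nonnegative scoring rule within $\alpha$.

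The central positive result of~\cite{CS14} is a $2$-rank-approximation algorithm for matching markets. It can be implemented, with probability arbitrarily close to $1$, by a \emph{lex-truthful} mechanism: one that is truthful for agents who compare lotteries lexicographically. Three questions follow from this result. Can the factor $2$ be lowered by randomizing? How much is lost if lex-truthfulness is replaced by ordinary truthfulness? And does lex-truthfulness remain essentially free in richer settings?

\subsection{Our contributions}

Let $n$ be the number of agents. The table lists the best achievable factor, in the worst case over the number $m$ of items, machines or outcomes.

\begin{center}\small
\begin{tabular}{llll}
\hline
Setting & Mechanisms & Previously & This paper\\
\hline
Matching & deterministic truthful & $\Omega(\sqrt n)$, at most $n$ & $\ge\sqrt{2n}-\frac52$, \ $O(n^{9/10}\log^2n)$\\
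Matching & strongly truthful & $\Theta(\sqrt n)$ & $\sqrt{n/2}\pm O(1)$\\
Matching & lex-truthful & at most $2+\eps$ & at least $2-O(1/\sqrt n)$\\
Unrelated machines & lex-truthful & $\Omega(\log n)$ & $O(\log n)$\\
General & lex-truthful & $\Omega(\log n)$, at most $n$ & $n$\\
\hline
\end{tabular}
\end{center}
The earlier $\sqrt n$ bounds are implicit in~\cite{FFZ14,ASZ14} (see Section~\ref{related}). The other earlier bounds are from~\cite{CS14}. The scheduling row allows a constant-factor violation of the makespan bound.

\paragraph{Matching markets (Section~\ref{matching})}
A mechanism is \emph{no-bossy} if no agent can change the outcome without changing his own item. Deterministic truthful no-bossy mechanisms have factor at least $n-1$~\cite[Theorem 4.3]{CS14}. Without no-bossiness, the lower bound in~\cite[Theorem 4.4]{CS14} is $\Omega(\log\log n/\log\log\log n)$, and one might expect the truth to be linear here as well. It is not. Theorem~\ref{det} gives a deterministic truthful mechanism with factor $O(n^{9/10}\log^2n)$, for any number of items.

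For strongly truthful randomized mechanisms, we find the optimal factor up to an additive constant for all $n$ and $m$. Random serial dictatorship attains it (Theorems~\ref{rsd} and~\ref{stronglb}). We also extend the lower bound of $2$ in~\cite[Theorem 4.2]{CS14} from deterministic to randomized algorithms (Theorem~\ref{two}). Hence no lex-truthful mechanism achieves a constant below $2$.

\paragraph{Scheduling markets (Section~\ref{sched})}
For unrelated machines with makespan bound $T$, Theorem~\ref{unrelated} gives a deterministic, lex-truthfully implementable $O(\delta^{-1}\log n)$-rank approximation with makespan $(1+\delta)T$. This answers the open question in~\cite[Section 5]{CS14}. It also improves on the result there for parallel machines, which is randomized and has makespan $8T$.

\paragraph{General ordinal settings (Section~\ref{general})}
Without incentives, the optimal factor is $\Theta(\log n)$, and~\cite[Section 6]{CS14} leaves open whether a lex-truthful mechanism attains it. Theorem~\ref{genlb} shows that no lex-truthful mechanism attains any factor below $n$, once $m$ is large enough. The lower bound uses a single value of $r$, so it applies to the $r$-approval score alone.

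\subsection{Other related work}\label{related}

Filos-Ratsikas, Frederiksen and Zhang~\cite{FFZ14} and Adamczyk, Sankowski and Zhang~\cite{ASZ14} showed that random serial dictatorship approximates normalized cardinal welfare within $\Theta(\sqrt n)$, and gave corresponding lower bounds for truthful mechanisms. Their results are not stated for rank approximation, but their arguments yield the order $\Theta(\sqrt n)$ for strongly truthful mechanisms. Theorem~\ref{rsd} uses their step-by-step analysis, and Theorem~\ref{stronglb} uses the hard profile of~\cite{FFZ14}. What is new in these two theorems is the sharp value. Theorem~\ref{two} embeds into preference lists the graph and dual solution that Gamlath et al.~\cite{GKMSW19} used for online matching with edge arrivals.

Aggarwal et al.~\cite{AFGHIS05} used hat-guessing games to derandomize digital-goods auctions, and Lemma~\ref{hats} is a variant of the balanced guessing strategies in~\cite{AFGHIS05,BHKL08}. The additional difficulty in a matching market is that agents who act on different guesses must never take the same item.

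Procaccia~\cite{Pro10} bounded how well strongly truthful voting rules approximate scoring rules. Those bounds do not extend to lex-truthful mechanisms, which can approximate plurality arbitrarily well~\cite{CS14}. Theorem~\ref{genlb} uses only one consequence of lex-truthfulness, known as upper invariance~\cite{MS21}.

\section{Preliminaries}\label{prelim}

We follow the notation of~\cite{CS14}, and write $[k]=\{1,\dots,k\}$ and $x^+=\max\{x,0\}$. In the \emph{general ordinal setting}, each of $n\ge2$ agents reports an arbitrary strict ranking of $m$ outcomes. In a \emph{matching market}, each agent ranks the items $[m]$ and prefers any item to none. An outcome is a matching, not necessarily maximal, of agents to items. Scheduling markets are defined in Section~\ref{sched}.

For a profile $\succ$, let $\rank_r(o;\succ)$ be the number of agents who get one of their top $r$ choices in outcome $o$. Let $\mrank_r(\succ)=\max_o\rank_r(o;\succ)$. A mechanism $\cM$ has \emph{rank-approximation factor} at most $\alpha$ if
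\[
\Exp\bigl[\rank_r(\cM(\succ);\succ)\bigr]\ge\mrank_r(\succ)/\alpha\qquad\text{for all $\succ$ and all $r$.}
\]
We drop the arguments of $\rank_r$ and $\mrank_r$ when they are clear.

A deterministic mechanism is \emph{truthful} if no agent ever gets a better outcome by misreporting. A randomized mechanism is \emph{strongly truthful} if, for every $r$, no misreport increases the probability that the agent gets one of his true top $r$ choices. It is \emph{lex-truthful} (LT) if, whenever a misreport changes the agent's lottery, his best choice whose probability changes becomes less likely. A deterministic algorithm is \emph{fully LT-implementable} if for every $\eps>0$ some LT mechanism agrees with it with probability at least $1-\eps$ on every profile.

We use one external result.

\begin{theorem}[Haxell~\cite{Hax01}]\label{haxell}
Suppose the vertices of a finite graph of maximum degree $\Delta$ are partitioned into nonempty classes, each of size at least $2\Delta$. Then some independent set contains a vertex of every class.
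\end{theorem}

\section{Matching markets}\label{matching}

\subsection{A deterministic truthful mechanism}

We divide the agents into blocks. Given a short \emph{hint} about its own reports, a block will be able to satisfy one of its agents while using at most two items, even after many items have been removed. A hint computed from the block's own reports could be manipulated. So each block acts on a guess of its hint, computed from the other blocks' reports. To keep the outcome feasible, a block reserves the items it would use under \emph{every} hint.

We may assume that $n$ exceeds a suitable constant. Set
\[
\lambda=\lceil300\ln n\rceil,\qquad z=\lfloor n^{1/10}/\lambda^2\rfloor,\qquad D=1536z\lambda^2,\qquad w_r=\lceil256z\lambda/r\rceil .
\]
We aim for factor $n/z$. We may assume $m\ge z$, since giving one fixed agent his top item achieves factor $m$.

A \emph{hint of rank $r$}, where $1\le r<z$, is a tuple $(r,i,\beta,u)$ with $i\in[D]$, $\beta\in[\lambda]$ and $u\in\Z_{w_r}\times\Z_2$. We order the hints by nondecreasing rank and add a \emph{null hint} at the end. The number of hints is $q=1+\sum_{r<z}2D\lambda w_r=O(z^2\lambda^5)$. Let
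\[
Q=8qz,\qquad B=\lfloor(n-z)/Q\rfloor,\qquad \kappa=z+2qQ .
\]
Then $Q=O(z^3\lambda^5)$ and $\kappa=O(z^5\lambda^{10})$. Since $n\ge z^{10}\lambda^{20}$, we have $B=\Omega(z^7\lambda^{15})$. So for large $n$,
\begin{equation}\label{params}
z+Q\le\frac n{4z},\qquad 16z\kappa\le\frac B{768z\lambda},\qquad \lambda\le\min\Bigl\{16z,\frac B{16z}\Bigr\},\qquad 3D\le n^2 .
\end{equation}
The following lemma, proved after Theorem~\ref{det}, describes what a block can do.

\begin{lemma}\label{block}
For each hint $h$ and set $E$ of items, there is a deterministic truthful mechanism $\cG_{h,E}$ for $B$ agents, such that the following hold.
\begin{enumerate}
\item[(i)] $\cG_{h,E}$ allocates at most two items, and none from $E$.
\item[(ii)] Call a hint $h$ of rank $r$ \emph{good} for a profile of the $B$ agents if, for every $E$ with $|E|\le\kappa$, the mechanism $\cG_{h,E}$ gives some agent a top-$r$ item. If $r<z$ and the profile has $\mrank_r\ge rB/(2z)$, then it has a good hint of rank $r$.
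\end{enumerate}
\end{lemma}

\paragraph{Mechanism \gr}
Fix $z$ agents as \emph{leaders}, and fix $Q$ disjoint blocks of $B$ other agents. Fewer than $Q$ agents remain, and they get nothing.
\begin{enumerate}
\item The leaders, in a fixed order, each take their favorite remaining item. Let $E_1$ be the set of items they take.
\item Let $h_\ell$ be the first hint that is good for the reports of block $\ell$, or the null hint if there is none. Compute a guess $g_\ell$ from $(h_{\ell'})_{\ell'\ne\ell}$ using Lemma~\ref{hats} below.
\item For $\ell=1,\dots,Q$, allocate items to block $\ell$ by $\cG_{g_\ell,E_\ell}$. Form $E_{\ell+1}$ by adding to $E_\ell$ every item that $\cG_{h,E_\ell}$ would allocate to block $\ell$ for some hint $h$.
\end{enumerate}

\begin{theorem}\label{det}
\gr{} is a deterministic truthful mechanism with rank-approximation factor at most $n/z=O(n^{9/10}\log^2n)$.
\end{theorem}

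\begin{proof}
Block $\ell$ receives only items of $E_{\ell+1}\setminus E_\ell$, so the output is a matching. Leaders cannot gain by lying. Neither $E_\ell$ nor $g_\ell$ depends on the reports of block $\ell$, and $\cG_{g_\ell,E_\ell}$ is truthful. Hence \gr{} is truthful. Also $|E_\ell|\le z+2qQ=\kappa$ for all $\ell$.

Fix a profile and a rank $r$, and let $k=\mrank_r\le n$. We must satisfy $kz/n$ agents at rank $r$. The first $\min\{r,z\}$ leaders get top-$r$ items, which suffices if $r\ge z$ or $k\le rn/z$. So assume $r<z$ and $k>rn/z$.

Take a matching of $k$ agents to top-$r$ items. Call a block \emph{rich} if it contains at least $rB/(2z)$ of these agents. The other blocks together contain at most $rn/(2z)<k/2$ of them. By~\eqref{params}, at most $k/4$ of them lie outside the blocks. So the number of rich blocks is at least
\[
\frac k{4B}\ge\frac{kQ}{4n}=2q\cdot\frac{kz}n .
\]
By Lemma~\ref{block}, $h_\ell$ has rank at most $r$ for every rich block $\ell$. Apply Lemma~\ref{hats} to the blocks whose hints have rank at most $r$. At least $\lfloor2kz/n\rfloor\ge kz/n$ of them have $g_\ell=h_\ell$. In each such block, some agent gets a top-$r$ item.
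\end{proof}

\begin{lemma}\label{hats}
Suppose each of $Q$ players has a value $h_\ell\in[q]$. There are guessing functions $g_\ell(h_{-\ell})$ such that, for every $h\in[q]^Q$ and every $c$, at least $\lfloor|S|/q\rfloor$ players of $S=\{\ell:h_\ell\le c\}$ guess their own value.
\end{lemma}

\begin{proof}
For each $h$, sort the players by value and cut them into consecutive groups of size $q$, discarding the remainder. Form a bipartite graph by joining each pair $(h,\text{group})$ to the $q$ views $(\ell,h_{-\ell})$ of the group's members. A view extends to $q$ vectors $h$, so its degree is at most $q$. By Hall's theorem, some matching covers all the pairs. On a view $(\ell,h_{-\ell})$ matched to $(h,\text{group})$, player $\ell$ guesses $h_\ell$. Other guesses are arbitrary. Every group now contains a correct player, and $S$ contains $\lfloor|S|/q\rfloor$ whole groups.
\end{proof}

To prove Lemma~\ref{block} we need two tools. Identify the agents of a block with $[B]$. A coloring $\chi:[B]\to\{0,1,2\}$ is \emph{fair} to a set $C$ if each color appears on at least a quarter of $C$.

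\begin{lemma}\label{sampler}
There are colorings $\chi_1,\dots,\chi_D$ such that, for every $C\subseteq[B]$ with $|C|\ge\lambda$, fewer than $\lambda$ of them are unfair to $C$.
\end{lemma}

\begin{proof}
Choose the colorings uniformly and independently. By Hoeffding's inequality, each is unfair to $C$ with probability at most $3e^{-|C|/72}$. We have $3D\le n^2\le e^{|C|/144}$. So the probability that at least $\lambda$ of them are unfair to $C$ is at most $(3De^{-|C|/72})^\lambda\le e^{-\lambda|C|/144}\le n^{-2|C|}$. There are at most $n^c$ sets of size $c$, and a union bound finishes the proof.
\end{proof}

The second tool selects an agent who can be satisfied, without letting any agent influence whether he himself is selected. Fix $r$, and put $\tau=rB/(64z\lambda)$, so that $B/w_r\le\tau/4$. A \emph{state} of a set $P\subseteq[B]$ is a pair $(A,Z)$ with $Z\subseteq A\subseteq P$. The \emph{status} of an agent of $P$ is \emph{out} if he is not in $A$, \emph{blocked} if he is in $Z$, and \emph{live} otherwise. Define the checksum
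\[
\cs(A)=\Bigl(\sum_{j\in A}j \bmod w_r,\ \ |A|\bmod2\Bigr)\in\Z_{w_r}\times\Z_2 .
\]

\begin{lemma}\label{selector}
For each $P\subseteq[B]$, $u\in\Z_{w_r}\times\Z_2$ and $b\in\Z_2$, there is a rule that selects at most one agent of $P$ in each state, such that:
\begin{enumerate}
\item[(i)] whether an agent is selected does not depend on his own status;
\item[(ii)] if $\cs(A)=u$, $|Z|\equiv b\pmod2$, $|A|\ge\tau$ and $|Z|\le\tau/6$, then a live agent is selected.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the states in (ii) \emph{targets}. For a target $(A,Z)$ and a live agent $j$, the \emph{line} of $j$ consists of the three states
\[
(A,Z),\qquad(A,Z\cup\{j\}),\qquad(A\setminus\{j\},Z)
\]
obtained by varying $j$'s status. Each target has at least $5\tau/6$ lines.

The parities of the sizes of the two sets distinguish the three kinds of states. So two lines of different targets can meet only by sharing their second state or sharing their third state. A line sharing $(A,Z\cup\{j\})$ with the line above is determined by an agent $j'\in Z$, so there are at most $\tau/6$ such lines. A line sharing $(A\setminus\{j\},Z)$ with it is determined by an agent $j'\ne j$ with $j'\equiv j\pmod{w_r}$, so there are at most $B/w_r\le\tau/4$ such lines.

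Thus each line meets at most $5\tau/12$ lines of other targets. By Theorem~\ref{haxell}, we can choose pairwise disjoint lines, one for each target. In all three states of a chosen line of $j$, select $j$. In all other states, select nobody.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{block}]
For the null hint, allocate nothing. Now let $h=(r,i,\beta,u)$, and let $R_j$ be the set of agent $j$'s top $r$ items.

\emph{The mechanism.} The agents of color $2$ under $\chi_i$ form the \emph{sample}, and get nothing. For $c\in\{0,1\}$, the agents of color $c$ form \emph{side} $c$. An item is \emph{light} if it lies in $R_j$ for at most $4z$ sample agents $j$. Let $t(x)$ be the number of items $y\le x$ that lie in $R_j$ for some sample agent $j$. Then $t(x)\le rB<2^\lambda$. Let $I_c$ be the set of light items $x$ for which the $\beta$-th bit of $t(x)$ equals $c$. The state of side $c$ is given by
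\[
A_c=\{j\text{ in side }c:R_j\cap I_c\ne\emptyset\},\qquad Z_c=\{j\in A_c:R_j\cap I_c\subseteq E\}.
\]
Side $c$ applies the rule of Lemma~\ref{selector} with the parameters
\[
u_c=u-\cs(A_{1-c}),\qquad b_c=(|Z_{1-c}|+c)\bmod2 .
\]
The selected agent, if there is one, takes his favorite item of $I_c\setminus E$, if there is one.

Since $I_0$ and $I_1$ are disjoint, this is a matching, and (i) holds. An agent of side $c$ cannot affect $I_c$, $u_c$, $b_c$ or any other agent's status. By Lemma~\ref{selector}(i), he cannot affect whether he is selected. So the mechanism is truthful.

\emph{A good hint.} Suppose $\mrank_r\ge rB/(2z)$. We will find $i$ and $\beta$ such that
\begin{equation}\label{goal}
|A_c|\ge\tau\quad\text{and}\quad|Z_c|\le\tau/6\qquad\text{for $c=0,1$ and all $E$ with $|E|\le\kappa$.}
\end{equation}
This suffices. The sets $A_c$ do not depend on $E$, so we may take $u=\cs(A_0)+\cs(A_1)$, which gives $u_c=\cs(A_c)$ on both sides. Whatever $E$ is, exactly one side has $b_c\equiv|Z_c|\pmod 2$. That side selects a live agent, and he gets a top-$r$ item.

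Let $\deg(x)=|\{j\in[B]:x\in R_j\}|$. The degrees sum to $rB$, so at most $rB/(4z)$ items have degree above $4z$. Hence at least $rB/(4z)$ agents $j$ can be matched to distinct items $x_j\in R_j$ of degree at most $4z$. These items are light under every coloring. Sort these agents by $x_j$, and split them into three consecutive parts $X_0,X_2,X_1$, in this order, each of size at least $rB/(16z)\ge\lambda$.

Call agent $j$ \emph{bad} for a coloring if $R_j$ contains a light item of degree above $16z$. An item $x$ of degree above $16z\ge\lambda$ can be light only if the coloring is unfair to $\{j:x\in R_j\}$. By Lemma~\ref{sampler}, the numbers of bad agents, summed over all $D$ colorings, total at most $\lambda rB$. At least $D-3\lambda\ge D/2$ colorings are fair to all of $X_0,X_1,X_2$. Among these, choose $\chi_i$ with at most $2\lambda rB/D=\tau/12$ bad agents.

A blocked agent $j$ who is not bad has in $R_j$ an item of $E$ of degree at most $16z$. By~\eqref{params},
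\[
|Z_c|\le\tau/12+16z\kappa\le\tau/6 ,
\]
whatever $\beta$ is.

It remains to choose $\beta$. Let $Y_c$ be the set of agents of $X_c$ that have color $c$. By fairness, $|Y_c|\ge rB/(64z)=\lambda\tau$ for $c=0,1,2$. For $j\in Y_0$ and $j'\in Y_1$, the item matched to any sample agent in $Y_2$ lies strictly between $x_j$ and $x_{j'}$. So $t(x_j)<t(x_{j'})$, and some bit is $0$ in $t(x_j)$ and $1$ in $t(x_{j'})$. Choose a bit $\beta$ that has this property for at least a $1/\lambda$ fraction of the pairs in $Y_0\times Y_1$. These pairs form a product set $Y'_0\times Y'_1$, so $|Y'_c|\ge|Y_c|/\lambda\ge\tau$. Since $Y'_c\subseteq A_c$, this proves~\eqref{goal}.
\end{proof}

We make no claim that \gr{} runs in polynomial time. We also do not determine the optimal exponent for deterministic truthful mechanisms. Theorems~\ref{det} and~\ref{stronglb} place it between $1/2$ and $9/10$.

\subsection{Randomized mechanisms}

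Define
\[
\varphi(x)=\frac x{1+x^2/(2n)},\qquad\rho(n,m)=\varphi\bigl(\min\{m,\sqrt{2n}\}\bigr).
\]
The function $\varphi$ is $1$-Lipschitz, increases on $[0,\sqrt{2n}]$ and decreases afterwards. So $\rho(n,m)$ is its maximum on $[0,m]$, and $\rho(n,m)=\sqrt{n/2}$ whenever $m\ge\sqrt{2n}$.

\emph{Random serial dictatorship} (RSD) lets the agents, in uniformly random order, each take their favorite remaining item. It is a fixed mixture of deterministic truthful mechanisms, and so is strongly truthful.

\begin{theorem}\label{rsd}
RSD has rank-approximation factor at most $\rho(n,m)+2$.
\end{theorem}

\begin{proof}
Let $k=\mrank_r\le m$. First let $r=1$, so that there are $k$ distinct top items. The first agent gets his top item. Before step $t\ge2$, at least $k-t+1$ top items are free, and each is the top item of an agent who has not yet chosen. Hence
\[
\Exp[\rank_1]\ge1+\sum_{t=2}^k\frac{k-t+1}n\ge1+\frac{(k-1)^2}{2n},
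\]
and $k/\Exp[\rank_1]\le\varphi(k-1)+1$.

Now let $r\ge2$. The first two agents get top-$r$ items, so we may assume $k>4$. Fix a matching of $k$ agents to top-$r$ items. Each step removes an endpoint of at most two of its edges. So the agent at step $t$ gets a top-$r$ item with probability at least $(k-2t+2)^+/n$. With $x=(k-4)/2$, we obtain
\[
\Exp[\rank_r]\ge2+\sum_{t\ge3}\frac{(k-2t+2)^+}n\ge2+\frac{x^2}n .
\]
As $k=2x+4$, it follows that $k/\Exp[\rank_r]\le\varphi(x)+2$.
\end{proof}

\begin{theorem}\label{stronglb}
Every strongly truthful mechanism has rank-approximation factor at least $\rho(n,m)-O(1)$. If $m\ge\sqrt{2n}$, every deterministic truthful mechanism has factor at least $\sqrt{2n}-5/2$.
\end{theorem}

\begin{proof}
Let $1\le k\le\min\{m,\sqrt{2n}\}$ be an integer, and let $\succ^*$ be the list $(1,2,\dots,m)$. Choose distinct agents $a_2,\dots,a_k$ uniformly at random. Agent $a_i$ reports $\succ^*$ with item $i$ moved to the top. All other agents report $\succ^*$. Then $\mrank_1=k$.

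Fix $i$, and condition on $a_{i'}$ for all $i'\ne i$. Then $a_i$ is uniform among $n-k+2$ agents. Let $\succ'$ be the profile in which all these agents report $\succ^*$. Under $\succ'$, their probabilities of getting an item of $[i]$ sum to at most $i$. By strong truthfulness, none of them can raise his probability by moving $i$ to the top. So $a_i$ gets item $i$ with probability at most $i/(n-k+2)$. At most one agent gets item $1$, and therefore
\[
\Exp[\rank_1]\le1+S,\qquad\text{where}\quad S=\sum_{i=2}^k\frac i{n-k+2}=\frac{(k+2)(k-1)}{2(n-k+2)} .
\]
Since $k^2\le2n$, we have $S\le k^2/(2n)+O(k/n)$. The factor is thus at least $k/(1+S)\ge\varphi(k)-O(1)$. Taking $k=\lfloor\min\{m,\sqrt{2n}\}\rfloor$ proves the first statement.

For the second, take $k=\lfloor\sqrt{2n}-3/2\rfloor$; the statement is trivial if $k<1$. Then $k^2+3k<2n$, so $S<1$. A deterministic mechanism therefore has $\rank_1\le1$ on one of these profiles.
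\end{proof}

Our last result on matching markets makes no assumption about incentives.

\begin{theorem}\label{two}
There are matching markets with $n$ agents on which every randomized algorithm has rank-approximation factor at least $2-O(1/\sqrt n)$.
\end{theorem}

\begin{proof}
Let $k$ be the largest integer with $k(2k-1)\le n$, and let $R=2k-1$. Create $k$ groups, each with its own agents $1,\dots,R$ and its own items $1,\dots,R$. Add shared items $d_1,\dots,d_R$. The top $R$ choices of agent $a$ are $d_1,\dots,d_{a-1}$, followed by items $1,\dots,R-a+1$ of his group. Agents outside the groups begin their lists with $d_1,\dots,d_R$.

For $r\le R$, matching each agent $a\le r$ to item $r+1-a$ in every group shows that $\mrank_r\ge kr$. Hence $\sum_{r\le R}\mrank_r\ge k^2(2k-1)$.

In any matching, an agent who gets his $p$-th choice contributes $(2k-p)^+$ to $\sum_{r\le R}\rank_r$. Put $y_a=(k+\frac12-a)^+$. Agent $a$ matched to item $b$ of his group contributes at most $y_a+y_b$. So such pairs contribute at most $2\sum_ay_a=k^2$ in each group. The shared items contribute at most $\sum_{i\le R}(2k-i)\le2k^2$, and all other pairs contribute nothing. The factor of any lottery is thus at least
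\[
\frac{k^2(2k-1)}{k^3+2k^2}=2-\frac5{k+2}.\qedhere
\]
\end{proof}

\section{Scheduling markets}\label{sched}

Here the agents are jobs. Job $j$ has a public processing time $p_{ij}$ on machine $i$. It privately ranks the machines on which it fits, that is, those with $p_{ij}\le T$.\footnote{If jobs also rank machines on which they do not fit, and those positions are counted, such machines simply reject them in the algorithm below. The proof is unchanged, provided that the probability-$\eps$ branch of the mechanism may use those machines.} The benchmark $\mrank_r$ is taken over partial schedules with makespan at most $T$.

We run the round-by-round greedy algorithm of~\cite{CS14} under quotas like those in the rounding step of~\cite[Theorem 5.2]{CS14}. The changes are that the quotas are imposed in advance, and that each machine classifies the jobs by its own processing times.

\begin{theorem}\label{unrelated}
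For every $\delta\in(0,1]$, there is a deterministic, polynomial-time, fully LT-implementable algorithm for unrelated machines with makespan at most $(1+\delta)T$ and rank-approximation factor at most $1+6(\lceil\log_2n\rceil+1)/\delta$.
\end{theorem}

\begin{proof}
Let $k=\lceil\log_2n\rceil$ and $\theta=\delta T/3$. On machine $i$, job $j$ is in the \emph{big} class if $p_{ij}>\theta$. It is in class $\ell\in\{0,\dots,k-1\}$ if $\theta2^{-\ell-1}<p_{ij}\le\theta2^{-\ell}$, and in class $k$ if $p_{ij}\le\theta2^{-k}$. On every machine, the big class has quota $1$ and class $\ell$ has quota $\lceil2^\ell/(k+1)\rceil$.

In round $r=1,\dots,m$, the unassigned jobs apply, in a fixed order, to their $r$-th machines, if they have one. A job is accepted permanently unless the quota of its class on that machine is full. Every load is then at most
\[
T+\sum_{\ell=0}^k\Bigl(\frac{2^\ell}{k+1}+1\Bigr)\theta2^{-\ell}\le T+3\theta=(1+\delta)T .
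\]

Fix $r$. Let $\sigma$ be a schedule of makespan at most $T$ consisting of $\mrank_r$ jobs, each on a top-$r$ machine. On each machine, $\sigma$ has at most $3/\delta$ big jobs, at most $6\cdot2^\ell/\delta$ jobs of class $\ell<k$, and at most $n\le2^k$ jobs of class $k$. Each of these numbers is at most $\gamma=6(k+1)/\delta$ times the quota.

Let $M$ be the set of jobs accepted in the first $r$ rounds. A job $j$ of $\sigma$ outside $M$ was rejected by $\sigma(j)$, so the quota of its class on $\sigma(j)$ is filled by jobs of $M$. There are thus at most $\gamma|M|$ such jobs, and $\mrank_r\le(1+\gamma)|M|$.

For lex-truthfulness we use the perturbation of~\cite{CS14}. With probability $1-\eps$, output the schedule above. Otherwise, pick a uniformly random job and schedule it alone, on its $t$-th machine with probability proportional to $2^{-t}$.

Suppose a misreport by $j$ first differs from the truth at position $t$, where the true list has machine $i$. If $j$ is accepted before round $t$, both runs of the algorithm give it the same machine. Otherwise the runs agree until $j$'s turn in round $t$, and neither gives $j$ one of its top $t-1$ machines. If $i$ then rejects $j$ in the truthful run, the relevant quota is full in both runs and stays full. So the misreport cannot win $i$ unless the truth does. In the perturbation, the misreport preserves the probabilities of the top $t-1$ machines and strictly lowers that of $i$. Hence the mechanism is LT.
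\end{proof}

For fixed $\delta$ this factor is optimal up to a constant. Even on parallel machines, there are instances in which every schedule of makespan $\beta T$ has factor $\Omega((\log n)/\beta)$~\cite[Theorem 5.3]{CS14}.

\section{General ordinal settings}\label{general}

A dictatorship is truthful and has factor at most $n$. We show that lex-truthful mechanisms can do no better. The reason is that the probability of an outcome cannot depend on how the agents order the outcomes below it. This observation appears in the proof of~\cite[Theorem 3.6]{CS14}.

\begin{lemma}\label{prefix}
Let $\cM$ be LT, and let $o$ be an outcome. Suppose that in two profiles, each agent's two lists agree from the top down to and including $o$. Then $\cM$ returns $o$ with the same probability on both profiles.
\end{lemma}

\begin{proof}
It suffices to change one agent's list. Suppose the two lotteries differ on the common prefix of his two lists, and consider the first outcome at which they differ. Under either list, he lexicographically prefers the lottery that gives this outcome more probability. So under one of the lists he gains by reporting the other.
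\end{proof}

For two agents, the construction is as follows. Their top-$H$ lists share a single outcome, at uniformly random positions $(a,b)$. By Lemma~\ref{prefix}, its probability would be the same if the lists shared an outcome at \emph{every} pair of positions with sum $a+b$. All those outcomes compete for one unit of probability, so the shared outcome has expected probability $O(1/H)$. For more agents, we nest this construction.

\begin{theorem}\label{genlb}
For every $n\ge2$ and $\eps\in(0,1)$, there is $m=(n/\eps)^{O(n)}$ such that every LT mechanism with $n$ agents and $m$ outcomes has rank-approximation factor at least $n/(1+\eps)$.
\end{theorem}

\begin{proof}
Let $d=\lceil\log_2n\rceil$ and $K=\lceil2nd/\eps\rceil$. Identify the agents with $n$ distinct strings in $\{0,1\}^d$. Define $N_0=1$, $H_\ell=KN_\ell$ and $N_{\ell+1}=2H_\ell N_\ell$. Consider the rooted tree of depth $d$ in which each node $v$ of depth $\ell<d$ has children $v(s,a)$, for $s\in\{0,1\}$ and $a\in[H_\ell]$. It has $N_\ell$ nodes of depth $\ell$. Set $m=N_d=(2K)^{2^d-1}$.

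Call the leaves \emph{slots}. The slot reached by the steps $(s_0,a_0),\dots,(s_{d-1},a_{d-1})$ \emph{belongs} to the string $s_0\cdots s_{d-1}$. Each string has $r=\prod_{\ell<d} H_\ell$ slots, which we order lexicographically by $(a_0,\dots,a_{d-1})$.

Let $P$ be a partition of the slots in which no class has two slots of the same string. It defines a random profile as follows. Name the classes by a uniformly random injection into the $m$ outcomes. Each agent lists the names of his $r$ slots in order, and then the remaining outcomes in a fixed order. For a class $C$ of $P$, let $p(C;P)$ be the probability that the mechanism returns the name of $C$, over both the naming and the mechanism's coins. Then $\sum_{C\in P}p(C;P)\le1$.

We now choose $P$ at random. Each node $v$ of depth $\ell<d$ independently picks $(a_v,b_v)$ uniformly from $[H_\ell]^2$, and \emph{marks} its children $v(0,a_v)$ and $v(1,b_v)$. Define $C(v)=\{v\}$ for a leaf, and otherwise
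\[
C(v)=C\bigl(v(0,a_v)\bigr)\cup C\bigl(v(1,b_v)\bigr).
\]
Then $C(v)$ has exactly one slot of each string that has slots below $v$. The sets $C(v)$ of the unmarked nodes $v$, including the root, form the partition $P$.

Every agent has the name of the root's class among his top $r$ outcomes, so $\mrank_r=n$ always. An outcome has $\rank_r\le1$ unless it names the class of an unmarked internal node. By Claim~\ref{node} below, the mechanism returns such a name with probability at most
\[
\sum_{\ell<d}\frac{2N_\ell}{H_\ell}=\frac{2d}K\le\frac\eps n .
\]
So $\Exp[\rank_r]\le1+\eps$ over the random profile, and hence on some fixed profile.
\end{proof}

\begin{claim}\label{node}
If $v$ has depth $\ell<d$, then $\Exp\bigl[p(C(v);P)\mid v\text{ is unmarked}\bigr]\le2/H_\ell$.
\end{claim}

\begin{proof}
Write $H=H_\ell$. Fix the choices of all nodes other than $v$, in any way that leaves $v$ unmarked. Let $U_a=C(v(0,a))$ and $V_b=C(v(1,b))$. Let $P_{a,b}$ be the partition obtained when $v$ picks $(a,b)$. It has the class $U_a\cup V_b$, and every other $U_{a'}$ and $V_{b'}$ is a class by itself. For $2\le c\le2H$, let $P_c$ be the partition that instead merges $U_{a'}$ with $V_{b'}$ for \emph{all} pairs with $a'+b'=c$. We show that
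\begin{equation}\label{same}
p(U_a\cup V_b;P_{a,b})=p(U_a\cup V_b;P_{a+b}).
\end{equation}

Take a uniformly random naming of $P_{a,b}$, and let $o$ be the name of $U_a\cup V_b$. For each other pair with $a'+b'=a+b$, give $U_{a'}\cup V_{b'}$ the name of $U_{a'}$ if $a'<a$, and the name of $V_{b'}$ if $b'<b$. Keep the names of all other classes. This is a uniformly random naming of $P_{a+b}$.

A slot whose name changes lies in some $V_{b'}$ with $b'>b$ or in some $U_{a'}$ with $a'>a$. Its string has a slot in $V_b$ or $U_a$, respectively, and that slot comes earlier. So each agent's list is either unchanged or changes only below $o$. Lemma~\ref{prefix} now gives~\eqref{same}.

Summing~\eqref{same} over all $(a,b)$, we obtain
\[
\frac1{H^2}\sum_{a,b}p(U_a\cup V_b;P_{a,b})
=\frac1{H^2}\sum_{c=2}^{2H}\ \sum_{a+b=c}p(U_a\cup V_b;P_c)
\le\frac{2H-1}{H^2}\le\frac2H .\qedhere
\]
\end{proof}

\end{document}
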